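\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Normalized Ekedahl--Oort strata are rarely Cohen--Macaulay}
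\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
We show that the closure of an Ekedahl--Oort stratum need not become
Cohen--Macaulay after normalization. For the $p$-rank strata of the Siegel
moduli space we decide exactly when it does. In large genus it does so only for
an exponentially small proportion of all strata, uniformly in the
characteristic. We also give a stratum of a unitary Shimura variety whose
closure is normal but not Cohen--Macaulay.

\section*{Introduction}

\subsection*{Background}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\A_g$
be the moduli space over $k$ of principally polarized abelian varieties of
dimension $g$ with a level structure of some level $\geq 3$ prime to $p$. The
isomorphism class of the $p$-torsion divides $\A_g$ into $2^g$ Ekedahl--Oort
strata \cite{Oo}. They have the same index set and the same dimensions as the
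Schubert cells of the Lagrangian Grassmannian. Schubert varieties are normal and
Cohen--Macaulay, and one would like to know how much of this is true for the
closures of Ekedahl--Oort strata.

The loci where the $a$-number is bounded from below inherit both properties,
because the relative position of the Hodge filtration and the conjugate
filtration defines a smooth morphism. Wedhorn \cite{We} proved this smoothness
for Shimura varieties of PEL type. For other strata normality fails: the
supersingular curve in $\A_2$ has $p+1$ branches at each superspecial point
\cite{Kob}. On the other hand, Ekedahl and van der Geer \cite{EG} showed that
every closed stratum is the image, under a proper and generically finite
morphism, of a variety of flags which is locally a Schubert variety. Koskivirta
\cite{Kos} used partial flags to describe the normalizations of closed strata,
and Koskivirta, La Porta and Reppen \cite{KLR} gave criteria for unions of
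strata to be normal or Cohen--Macaulay.

This leaves the question whether the lack of normality is the only obstruction.
Is the normalization of a closed stratum always Cohen--Macaulay? In particular,
is every normal closed stratum Cohen--Macaulay? We know of no earlier answer to
either question.

\subsection*{Main results}

Both answers are negative. The first one is negative already for the locus
$\V_f\subseteq\A_g$ of $p$-rank at most $f$, which is the closure of an
Ekedahl--Oort stratum.

\begin{introtheorem}\label{Main1}
Let $0\leq f\leq g$. The normalization of $\V_f$ is Cohen--Macaulay if and only
if $f\geq g-1$ or $g\leq 2$.
\end{introtheorem}

Our main result says that this behaviour is the typical one. A normal variety is
Cohen--Macaulay in codimension two, so the codimension in the following
statement is the smallest possible.

\begin{introtheorem}\label{Main2}
There are constants $c>0$ and $g_0$, independent of $p$, with the following
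property. Let $g\geq g_0$. For all but at most $2^{(1-c)g}$ of the $2^g$
Ekedahl--Oort strata of $\A_g$, the normalization $X$ of the closure of the
stratum fails to be Cohen--Macaulay along a subset of codimension $3$, and it
has a closed point $x$ with
\[
\dim\OO_{X,x}-\depth\OO_{X,x}\geq cg .
\]
\end{introtheorem}

In fact we determine the complete local ring of $X$ at $x$
(Theorem~\ref{LocalModel}). We do not classify the exceptional strata, except
for $g\leq3$ (Example~\ref{GenusThree}). The second question is answered by a
unitary group.

\begin{introtheorem}\label{Main3}
The reduction of a unitary Shimura variety of signature $(3,2)$ at an odd inert
prime of hyperspecial level has an Ekedahl--Oort stratum of dimension $3$ whose
closure is normal and not Cohen--Macaulay.
\end{introtheorem}

The proofs rest on two tools. The first is that, to first order, a flag refining
the Hodge filtration moves freely while everything obtained from it by Frobenius
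stays fixed (Proposition~\ref{Smooth}). This principle is taken from \cite{EG}
and \cite{We}. The second is a standard local cohomology argument: a small
contraction of a curve of positive arithmetic genus is never Cohen--Macaulay
(Lemma~\ref{Contract}). The work consists in finding such contractions. For
Theorems~\ref{Main1} and~\ref{Main3} the contracted curves are integral plane
curves of degree $p+1$. For Theorem~\ref{Main2} they are lines in the plane
taken with multiplicity $p^2$, and they are produced by a configuration of
fifteen letters in the binary word that indexes the stratum.

\subsection*{Contents of the paper}

Section~\ref{STRATA} fixes the notation for strata and flag spaces.
Theorem~\ref{Main1} is proved in Section~\ref{PRANK}. In Section~\ref{MODEL} we
construct the local model, and in Section~\ref{COUNT} we count the strata to
which it applies; this gives Theorem~\ref{Main2}. Section~\ref{UNITARY} treats
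the unitary case. The facts from commutative algebra used throughout are proved
in Section~\ref{CONTRACT}, which is independent of the other sections.

\section{Ekedahl--Oort strata and flag spaces}\label{STRATA}

Points are $k$-valued points. Locally closed subsets carry their reduced
structure, and $X^\nu$ is the normalization of $X$. We write $(\ )^{(p)}$ for
pullback under the absolute Frobenius, and $\PP(N)$ for the space of lines in
$N$.

\subsection*{De Rham cohomology}

Let $H$ be the first de Rham cohomology of the universal abelian scheme over
$\A=\A_g$. It is a symplectic vector bundle of rank $2g$, with adjoint maps
$F\colon H^{(p)}\to H$ and $V\colon H\to H^{(p)}$. The Hodge filtration $E$ and
the conjugate filtration $D$ are Lagrangian subbundles, and
\[
\Ker F=\im V=E^{(p)},\qquad \im F=\Ker V=D .
\]
For every subspace $N$ of a fiber $H_s$, adjunction gives
\begin{equation}\label{Adjoint}
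V^{-1}\bigl((N^\perp)^{(p)}\bigr)=F(N^{(p)})^\perp .
\end{equation}
For $\xi\in H_s/E_s$ we abbreviate $F(\xi^{(p)})$ to $F\xi$. Reducing modulo
$E_s$ we obtain the Hasse--Witt operator $\theta_s$, a $p$-linear endomorphism
of $H_s/E_s$. Its stable rank is the $p$-rank of $s$. The $a$-number of $s$ is
$a(s)=\dim\Ker\theta_s=\dim(E_s\cap D_s)$.

\subsection*{Words and final flags}

A \emph{word} is a sequence $b=b_1\cdots b_{2g}$ of zeros and ones with
$b_{2g+1-j}=1-b_j$. There are $2^g$ words. We put
\[
e(j):=b_1+\dots+b_j,\qquad d(b):=\sum_{j=1}^g\bigl(j-e(j)\bigr).
\]
Note that $e(2g-j)=g-j+e(j)$.

A complete flag $D_\bullet$ of $H_s$ is \emph{final} if $D_j^\perp=D_{2g-j}$ and
if $V^{-1}(D_j^{(p)})$ belongs to the flag for all $j$. Its \emph{type} is the
word $b$ with $e(j)=\dim(E_s\cap D_j)$. For a final flag of type $b$ we have
\[
V^{-1}(D_j^{(p)})=D_{g+e(j)},\qquad F(D_j^{(p)})=D_{j-e(j)} .
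\]
We use the following results of Oort \cite{Oo}; see also \cite{EG}.
\begin{enumerate}
\item[(O1)] Every $H_s$ has a final flag, and its type depends only on $s$. The
points of type $b$ form the Ekedahl--Oort stratum $\A^b$. It is non-empty,
locally closed and of pure dimension $d(b)$.
\item[(O2)] For $s\in\A^b$ there is a basis $\eps_1,\dots,\eps_{2g}$ of $H_s$,
adapted to a final flag, such that $E_s$ is spanned by the $\eps_j$ with
$b_j=1$, such that $F\eps_j=\eps_{j-e(j)}$ if $b_j=0$, and such that
$\langle\eps_i,\eps_j\rangle$ is $\pm1$ if $i+j=2g+1$ and $0$ otherwise.
\item[(O3)] On $\A^b$ the $a$-number is $e(g)$, and the $p$-rank is the number
of zeros with which $b$ begins.
\end{enumerate}
The locus $\V_f$ has pure codimension $g-f$. For $f<g$ its points of $p$-rank
$f$ and $a$-number $1$ are dense in it \cite{NO}, and by (O3) they form a single
stratum.

Fix a symplectic space $\Lambda$ of dimension $2g$ with a complete self-dual
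flag $\Lambda_\bullet$. The Lagrangian subspaces $E\subset\Lambda$ with
$\dim(E\cap\Lambda_j)=e(j)$ for all $j$ form a Schubert cell $\Omega_b$, whose
dimension is also $d(b)$. Recall that Schubert varieties are normal and
Cohen--Macaulay in every characteristic \cite[Chapter~3]{BK}.

\subsection*{Flag spaces}

Let $I\subseteq\{0,\dots,2g\}$ contain $0$ and $g$ and be stable under
$j\mapsto 2g-j$. Let $\Fl_I$ be the variety of flags $(E_i)$ of isotropic
subspaces of $\Lambda$, where $\dim E_i=i$ and $i$ runs through the integers
$i\geq0$ with $g+i\in I$. Let $\F_I\to\A$ be the bundle of flags $(E_i)$ in $H$
with the same index set and with $E_g=E$. It is smooth and projective over $\A$,
and $\dim\F_I=\dim\Fl_I$. On $\F_I$ we define a second flag $(D_j)_{j\in I}$ by
\begin{equation}\label{DefD}
D_{g+i}:=V^{-1}(E_i^{(p)}),\qquad
D_{g-i}:=D_{g+i}^\perp=F\bigl((E_i^\perp)^{(p)}\bigr).
\end{equation}
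Let $P_I\subseteq\Sp(\Lambda)$ be the stabilizer of $(\Lambda_j)_{j\in I}$. The
symplectic trivializations of $H$ that carry $D_j$ to $\Lambda_j$ for all
$j\in I$ form a $P_I$-torsor $\F_I^\#\to\F_I$. The flag $(E_i)$ defines an
equivariant morphism $\F_I^\#\to\Fl_I$.

Consider a tangent vector of $\F_I$ at a point above $s$, that is, a point with
values in $k[\epsilon]$, where $\epsilon^2=0$. The Gauss--Manin connection
identifies the pullback of $H$ with $H_s\otimes k[\epsilon]$. We call an object
over $k[\epsilon]$ \emph{constant} if it comes from $k$ under this
identification.

\begin{proposition}\label{Smooth}
\begin{enumerate}
\item[\upshape(1)] Tangent vectors at a point of $\F_I$ correspond bijectively
to first order deformations of the isotropic flag $(E_i)$ in $H_s$. Along every
tangent vector the maps $F$ and $V$, all Frobenius pullbacks, and the subbundles
$D_j$ are constant.
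\item[\upshape(2)] The morphism $\F_I^\#\to\Fl_I$ is smooth.
\end{enumerate}
\end{proposition}

For complete flags this is due to Ekedahl and van der Geer \cite{EG}. For
$I=\{0,g,2g\}$, part (2) is a case of \cite[Theorem~4.1]{We}. We recall the
argument because we need part (1).

\begin{proof}
By the Kodaira--Spencer isomorphism, tangent vectors of $\A$ at $s$ correspond
to Lagrangian deformations of $E_s$ in $H_s$. The subspaces $E_i\subseteq E$ can
then be deformed freely. The Frobenius of $k[\epsilon]$ factors through $k$, so
Frobenius pullbacks are constant. The maps $F$ and $V$ are horizontal and hence
constant, and so are the $D_j$ by \eqref{DefD}. This shows (1).

By (1), every tangent vector of $\F_I$ lifts to $\F_I^\#$ with a constant
trivialization. Hence $\F_I^\#\to\Fl_I$ is a morphism of smooth varieties which
is surjective on tangent spaces.
\end{proof}

For an irreducible $P_I$-stable subvariety $\Sigma\subseteq\Fl_I$, its inverse
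image in $\F_I^\#$ descends to a subscheme $\F_I(\Sigma)\subseteq\F_I$. By the
proposition, $\F_I(\Sigma)$ is reduced of pure dimension $\dim\Sigma$, and it is
smooth, normal or Cohen--Macaulay if $\Sigma$ is. A non-empty $P_I$-stable open
subset of $\Sigma$ gives a dense open subset of $\F_I(\Sigma)$.

\section{The $p$-rank strata}\label{PRANK}

In this section we prove Theorem~\ref{Main1}. For $I=\{0,g,2g\}$ we have
$\F_I=\A$, and the locus $\{a\geq i\}$ is $\F_I(\Sigma)$ for a Schubert variety
$\Sigma$ of codimension $i(i+1)/2$. So this locus is normal and Cohen--Macaulay.
This applies to $\V_g$ and $\V_{g-1}$. For $g\leq 2$ the only other case is the
curve $\V_0\subset\A_2$, whose normalization is smooth. From now on let $g\geq3$
and $f\leq g-2$.

If $\xi\in\Ker\theta_s$, then $F\xi\in E_s$, so that $\langle F\xi,\xi\rangle$
is defined. Put
\[
\Gamma_s:=\{\,[\xi]\in\PP(\Ker\theta_s)\ ;\ \langle F\xi,\xi\rangle=0\,\}.
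\]
These sets are the fibers of a closed subset of $\PP(H/E)$. Let $U\subseteq\A$
be the set of points $s$ such that $a(s)\leq3$ and $\Gamma_s$ contains no line.
It is open, because the Grassmann bundle of lines in $\PP(H/E)$ is proper over
$\A$. For $s\in U$,
\begin{equation}\label{Fibers}
\text{$\Gamma_s$ is finite if $a(s)\leq2$,\qquad $\dim\Gamma_s\leq1$ if
$a(s)=3$.}
\end{equation}

\subsection*{The case $f=g-2$}

Take $I=\{0,g-1,g,g+1,2g\}$, so that our flags are pairs $E_1\subset E$. Let
$\Sigma$ be defined by $E_1\subseteq\Lambda_{g-1}$. It is a bundle of Lagrangian
Grassmannians over $\PP(\Lambda_{g-1})$, so $Y:=\F_I(\Sigma)$ is smooth, and it
is proper over $\A$. A point of $Y$ above $s$ is a line $E_1\subset E_s$
contained in $F((E_1^\perp)^{(p)})$. Equivalently, $E_1=k\cdot F\xi$ with
$[\xi]\in\Gamma_s$.

Suppose that $a(s)=1$, and let $\xi$ span $\Ker\theta_s$. The image of
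$\theta_s$ is the annihilator of $E_s\cap D_s=k\cdot F\xi$. Hence $\Gamma_s$ is
non-empty if and only if $\Ker\theta_s\subseteq\im\theta_s$, that is, if and
only if $s\in\V_{g-2}$. The locus $\{a=1\}$ is dense in $Y$ and in $\V_{g-2}$.
Over it the projection $Y\to\V_{g-2}$ has the inverse $E_1=E\cap D$. So we
obtain a proper birational morphism $Y\to\V_{g-2}^\nu$.

By \eqref{Fibers}, its fibers over $U$ have dimension at most one, and they are
finite outside the locus $\{a=3\}$. That locus has codimension at least $6-2=4$
in $\V_{g-2}$.

Now let $s$ be the product of three supersingular and $g-3$ ordinary elliptic
curves. Then $a(s)=3$, and the form $\langle F\xi,\eta\rangle$ on $\Ker\theta_s$
is non-degenerate. Thus $\Gamma_s$ has an equation $\sum c_{ij}x_i^px_j=0$ with
an invertible matrix $(c_{ij})$. It is a smooth plane curve of degree
$p+1\geq3$, and so $s\in U$. The reduced fiber of $Y$ over $s$ is the image of
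$\Gamma_s$ under a $p$-linear bijection, which is again a smooth plane curve of
degree $p+1$. By Lemma~\ref{Contract}, $\V_{g-2}^\nu$ is not Cohen--Macaulay.

\subsection*{The case $f=0$}

The dense stratum of $\V_0$ has the word $b=1\,0^{g-1}\,1^{g-1}\,0$. Its ones
are at the positions $\tau(1)=1$ and $\tau(i)=g+i-1$ for $2\leq i\leq g$. We use
complete flags, and we let $\Sigma$ be the closed set defined by
$E_i\subseteq\Lambda_{\tau(i)}$ for $1\leq i\leq g$.

The set $\Sigma$ is a Schubert variety. Indeed, the Schubert cells are indexed
by the permutations $v$ of $\{1,\dots,2g\}$ with $v(2g+1-i)=2g+1-v(i)$. The map
$\tau$ extends to such a permutation, and $\Sigma$ is the union of the cells
with $v(i)\leq\tau(i)$ for all $i\leq g$. By the tableau criterion these
inequalities imply $v\leq\tau$ in the Bruhat order
\cite[Theorem~2.6.3 and Corollary~8.1.9]{BB}. So $\Sigma$ is the closure of the
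cell of $\tau$.

Therefore $Y:=\F_I(\Sigma)$ is normal. Its points are the flags with
\begin{equation}\label{PointsY}
E_1=F\bigl((E_{g-1}^\perp)^{(p)}\bigr),\qquad
V(E_i)\subseteq E_{i-1}^{(p)}\quad(2\leq i\leq g).
\end{equation}
On the dense open subset given by the cell of $\tau$, the flag $D_\bullet$ is
final of type $b$, and every point of $\A^b$ arises in this way. Over $\A^b$ the
map $V\colon E\to E^{(p)}$ is nilpotent of corank one. There the conditions
\eqref{PointsY} force $E_i=\Ker(V^i\colon E\to E^{(p^i)})$, and these kernels
are subbundles on $\A^b$. So $Y\to\V_0$ is proper and birational.

We now forget most of the flag. The line $E_{g-1}^\perp/E$ defines a morphism
$Y\to\PP(H/E)$. Let $Y'$ be the normalization of its image. We obtain proper
birational morphisms
\[
Y\longrightarrow Y'\longrightarrow\V_0^\nu .
\]
If $\xi$ spans $E_{g-1}^\perp/E$, then $F\xi\in E_1\subseteq E_{g-1}$, and hence
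$[\xi]\in\Gamma_s$. By \eqref{Fibers}, the fibers of $Y'\to\V_0^\nu$ over $U$
have dimension at most one, and they are finite outside $\{a=3\}$. For a stratum
in $\V_0\cap\{a=3\}$ we have $j-e(j)\leq\min(j-1,g-3)$ for $1\leq j\leq g$. By
(O1), this locus has codimension at least $3$ in $\V_0$. It remains to find a
curve of positive arithmetic genus in a fiber of $Y'$ over $U$.

Let $s$ be a point of type
\[
b'=1\,0^{g-3}\,1\,1\,0\,0\,1^{g-3}\,0 .
\]
It has $p$-rank $0$ and $a$-number $3$. Put $C:=\Gamma_s$. If $g=3$, then $s$ is
superspecial and $C$ is a smooth plane curve of degree $p+1$ as before. If
$g\geq4$, we use the basis (O2). The kernel of $\theta_s$ consists of the
classes $\xi=\alpha\eps_2+\beta\eps_{g+2}+\gamma\eps_{2g}$, and
\[
F\xi=\alpha^p\eps_1+\beta^p\eps_{g-1}+\gamma^p\eps_g,\qquad
\langle F\xi,\xi\rangle=\pm\alpha^p\gamma\pm\beta^{p+1}.
\]
In both cases $C$ is an integral plane curve of degree $p+1$. So $s\in U$ and
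$H^1(C,\OO_C)\neq0$.

We lift $C$ to $Y$. Let $K_i\subseteq E_s$ be spanned by the first $i$ of those
basis vectors that lie in $E_s$. Then $K_3=\langle\eps_1,\eps_{g-1},\eps_g\rangle$
and $V(K_3)=0$. For $3\leq i<g$ the $(i+1)$-st one of $b'$ is at position $g+i$,
so that $V(K_{i+1})\subseteq K_i^{(p)}$. Let $C^\circ\subseteq C$ be the open set
where $\xi$ is not orthogonal to $K_3$. For $[\xi]\in C^\circ$ put
\[
E_1:=k\cdot F\xi,\qquad E_i:=K_{i+1}\cap\xi^\perp\quad(2\leq i\leq g-1).
\]
As $F\xi\in K_3\cap\xi^\perp$, this defines a morphism from $C^\circ$ to the
flag variety of $E_s$. Since $F\xi\in E_s$, adjunction gives
$V(E_s)\subseteq(\xi^\perp)^{(p)}$. Hence $V(E_s)\subseteq E_{g-1}^{(p)}$,
$V(E_2)=0$, and
\[
V(E_i)\subseteq(K_i\cap\xi^\perp)^{(p)}=E_{i-1}^{(p)}\qquad(3\leq i\leq g-1).
\]
So \eqref{PointsY} holds, and we have a morphism $C^\circ\to Y$. If $g=3$, then
$C^\circ=C$. If $g\geq4$, the complement of $C^\circ$ is the point
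$\beta=\gamma=0$. It is a smooth point of $C$, so the morphism extends to $C$ by
properness.

The composition $C\to Y\to Y'\to\PP(H/E)$ is the inclusion. Thus $C\to Y'$ is a
closed immersion, and Lemma~\ref{Contract} shows that $\V_0^\nu$ is not
Cohen--Macaulay at a point above $s$.

\subsection*{The case $0<f\leq g-3$}

Let $s_0\in\A_{g-f}$ be a point of $p$-rank $0$ above which the normalization of
the $p$-rank $0$ locus is not Cohen--Macaulay. Let $s\in\A_g$ be its product
with $f$ ordinary elliptic curves, and let $R_0$ and $R$ be the complete local
rings at $s_0$ and $s$. The $p$-divisible group over $R$ has a multiplicative
subgroup and an \'etale quotient of height $f$. The graded piece between them is
a principally polarized deformation of the $p$-divisible group of $s_0$. By the
Serre--Tate theorem it defines a local homomorphism $R_0\to R$.

Taking products with the constant ordinary factor gives a retraction of this
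homomorphism. As both rings are regular, $R$ is a power series ring over $R_0$.
Moreover $\V_f$ is the inverse image of the $p$-rank $0$ locus. Normalization
commutes with completion and with adjoining power series variables, so $\V_f^\nu$
is not Cohen--Macaulay. This finishes the proof of Theorem~\ref{Main1}. \qed

\begin{example}\label{GenusThree}
The eight strata of $\A_3$ have the dimensions $6,5,4,3,3,2,1,0$. The closures
of the first five are $\A_3$, $\V_2$, $\V_1$, $\V_0$ and $\{a\geq2\}$. Normal
varieties of dimension at most two are Cohen--Macaulay. Hence $\V_1$ and $\V_0$
are the only closed strata of $\A_3$ whose normalizations are not
Cohen--Macaulay. For $g\leq2$ there is no such stratum.
\end{example}

\section{A local model for normalized strata}\label{MODEL}

Fix a word $b$. An \emph{interval} is a set
$J=(j',j'']=\{j'+1,\dots,j''\}$ with $0\leq j'\leq j''\leq2g$. We call $j'$ and
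$j''$ its endpoints, and the integers $j$ with $j'<j<j''$ its interior points.
We put
\begin{equation}\label{Images}
\begin{gathered}
J^{[1]}:=(g+e(j'),\,g+e(j'')],\qquad J^{[0]}:=(j'-e(j'),\,j''-e(j'')],\\
J^\vee:=(2g-j'',\,2g-j'].
\end{gathered}
\end{equation}
The lengths of $J^{[1]}$ and $J^{[0]}$ are the numbers of ones and of zeros of
$b$ on $J$. We have $J^{[1]}\subseteq(g,2g]$, $J^{[0]}\subseteq(0,g]$ and
$(J^\vee)^{[1]}=(J^{[0]})^\vee$.

\begin{definition}\label{DefPattern}
A \emph{pattern} in $b$ is a tuple $(J_1,\dots,J_5)$ of intervals with
\[
J_2=J_1^{[1]},\qquad J_3=J_2^{[1]},\qquad J_4=J_3^{[0]},\qquad J_5=J_1^{[0]},
\]
such that the restrictions of $b$ to $J_1,\dots,J_5$ are, in this order,
\[
01101,\qquad 111,\qquad 010,\qquad 01,\qquad 01 .
\]
We call $m$ patterns \emph{independent} if the $10m$ intervals $J_i$ and
$J_i^\vee$ belonging to them are pairwise disjoint.
\end{definition}

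Put $q:=p^2$. Let $M\subset\Aff^2\times\Aff^6$ be the set of triples
$(t_1,t_3,B)$, where $B$ is a $2\times3$ matrix of the form
\begin{equation}\label{DefM}
B=\begin{pmatrix}x\\y\end{pmatrix}(v_1,v_2,v_3)\qquad\text{with}\qquad
t_1v_1^q+v_2^q+t_3v_3^q=0 .
\end{equation}
The last equation defines a smooth hypersurface in $\Aff^2\times\PP^2$, as one
sees by differentiating with respect to $t_1$ and $t_3$. So
Corollary~\ref{Segre} applies. It shows that $M$ is an irreducible normal
variety of dimension $5$, and that its non-Cohen--Macaulay locus is the plane
$\{B=0\}$.

\begin{theorem}\label{LocalModel}
Suppose that $b$ contains $m$ independent patterns, and let $X$ be the
normalization of the closure of $\A^b$. Then $X$ has a point whose complete
local ring is a power series ring over the complete local ring of $M^m$ at a
point of $\{B=0\}^m$.
\end{theorem}

Dimension and depth are additive in products, and the Cohen--Macaulay locus of a
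variety is compatible with completion. So the theorem has the following
consequence.

\begin{corollary}\label{Defect}
If $b$ contains $m\geq1$ independent patterns, then the non-Cohen--Macaulay
locus of $X$ has codimension $3$, and at some point of $X$ the dimension exceeds
the depth by at least $m$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{LocalModel}]
We construct a smooth variety $S$, unramified over $\A$, in which one branch of
the closure of $\A^b$ is given by the conditions \eqref{DefM}.

\smallskip\noindent
\emph{Step 1: the variety $S$.}
Call the $10m$ intervals $J_i$, $J_i^\vee$ the \emph{windows}. Let $I_0$ be the
set of $j\in\{0,\dots,2g\}$ that are not interior points of a window. Let $I$ be
obtained from $I_0$ by adding the interior points of the windows $J_1$ and
$J_1^\vee$. Both sets are stable under $j\mapsto2g-j$. Since the windows are
disjoint, $I_0$ contains $0$, $g$ and all endpoints of windows. We claim that
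\begin{equation}\label{Indices}
\{\,g+e(j)\ ;\ j\in I_0\,\}=I\cap[g,2g].
\end{equation}
The integers of $[g,2g]$ missing on the left are the interior points of the
intervals $J^{[1]}$, where $J$ is a window. Those among these intervals that
have length at least two are $J_1^{[1]}=J_2$, $J_2^{[1]}=J_3$,
$(J_3^\vee)^{[1]}=J_4^\vee$ and $(J_1^\vee)^{[1]}=J_5^\vee$. Their interior
points are exactly the integers missing on the right. This proves the claim.

Let $\Sigma\subseteq\Fl_I$ be the set of flags with
$E_g\cap\Lambda_j=E_{e(j)}$ for all $j\in I_0$. By \eqref{Indices} such a flag is
determined by $E_g$. The Lagrangians that occur form the union of the cells
$\Omega_{b''}$, where $b''$ arises from $b$ by permuting letters within the
windows. This union is a single orbit of $P_{I_0}\supseteq P_I$. Hence so is
$\Sigma$, and in particular $\Sigma$ is smooth.

The largest of these cells is obtained by moving the zeros to the left in every
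window. Replacing two adjacent letters $10$ by $01$ in a window, and
correspondingly in its dual, raises $d$ by one. For each pattern we need two
such moves in $J_1$ and one in $J_3$. Therefore
\[
S:=\F_I(\Sigma)\quad\text{is smooth of pure dimension $d(b)+3m$.}
\]
As $S$ is reduced and the ranks are constant, the equalities
$E\cap D_j=E_{e(j)}$ for $j\in I_0$ hold on $S$ as equalities of subbundles, and
they are preserved by base change.

The morphism $S\to\A$ is unramified. Indeed, along a tangent vector of $S$ with
image zero in $\A$ the subspace $E$ is constant. The $D_j$ are constant by
Proposition~\ref{Smooth}. So all $E_i$ are constant by \eqref{Indices}, and the
tangent vector is zero.

For an interval $J=(j',j'']$ with endpoints in $I$ put $W_J:=D_{j''}/D_{j'}$. If
$J$ is a window, then $E_J:=E_{e(j'')}/E_{e(j')}$ is a subbundle of $W_J$. By
\eqref{DefD} and \eqref{Adjoint}, the maps $V$ and $F$ induce isomorphisms
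\begin{equation}\label{Transport}
E_J^{(p)}\cong W_{J^{[1]}},\qquad (W_J/E_J)^{(p)}\cong W_{J^{[0]}} .
\end{equation}
For each pattern we have $E_{J_2}=W_{J_2}$, and hence
\begin{equation}\label{Chain}
\begin{aligned}
W_{J_2}&\cong E_{J_1}^{(p)}, &\qquad W_{J_3}&\cong E_{J_1}^{(q)},\\
W_{J_4}&\cong (W_{J_3}/E_{J_3})^{(p)}, &\qquad
W_{J_5}&\cong (W_{J_1}/E_{J_1})^{(p)} .
\end{aligned}
\end{equation}
The bundle $W_{J_1}$ carries a complete flag, because the interior points of
$J_1$ belong to $I$.

\smallskip\noindent
\emph{Step 2: coordinates on $S$.}
Let $b'$ be the word obtained from $b$ by writing $11100$ on every window $J_1$
and changing $J_1^\vee$ accordingly. This does not change $e(j)$ for $j\in I_0$.
Choose $s\in\A^{b'}$ and a final flag $D_\bullet$ of $H_s$. The subspaces
$E_s\cap D_j$ for $j\in I_0$ define a point $z\in S$, and the flag \eqref{DefD}
at $z$ is part of the chosen final flag.

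We work near $z$ and treat one pattern at a time. Choose a frame
$w_1,\dots,w_5$ of $W_{J_1}$ adapted to its flag. At $z$ the subspace $E_{J_1}$
is spanned by $w_1,w_2,w_3$. So it has a frame
\[
u_i=w_i+B_{1i}w_4+B_{2i}w_5\qquad(i=1,2,3),
\]
where $B$ is a matrix of functions vanishing at $z$. By \eqref{Chain} the
$u_i^{(q)}$ form a frame of $W_{J_3}$. At $z$ this frame is adapted to the final
flag. Since $b'$ reads $010$ on $J_3$, the line bundle $E_{J_3}$ has a unique
generator of the form
\[
t_1u_1^{(q)}+u_2^{(q)}+t_3u_3^{(q)} .
\]
The classes of $u_1^{(q)},u_3^{(q)}$ form a frame of $W_{J_3}/E_{J_3}$, and those
of $w_4,w_5$ form a frame of $W_{J_1}/E_{J_1}$. By \eqref{Chain} we obtain
frames of $W_{J_4}$ and $W_{J_5}$. In these frames the lines $E_{J_4}$ and
$E_{J_5}$ are two maps to $\PP^1$. Together with $(t_1,t_3,B)$, and for all
patterns at once, they define a morphism
\[
\mu\colon S\longrightarrow(\Aff^2\times\Aff^6\times\PP^1\times\PP^1)^m
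\]
on a neighbourhood of $z$.

We claim that $\mu$ is smooth at $z$. The Levi quotient of $P_{I_0}$ has the
general linear groups of the $5m$ spaces $W_{J_i}$ as independent factors. By
Proposition~\ref{Smooth}\,(1), any first order deformations of the $5m$
subspaces $E_{J_i}\subseteq W_{J_i}$ are therefore realized simultaneously by a
tangent vector of $S$. Along this vector our frames of $W_{J_3}$, $W_{J_4}$ and
$W_{J_5}$ are constant, because they come from Frobenius pullbacks. The frame of
$W_{J_1}$ need not be constant. But $B$ is the matrix of the projection
$E_{J_1}\to W_{J_1}/\langle w_1,w_2,w_3\rangle$, whose target is constant and
which vanishes at $z$. So the derivative of $B$ does not depend on the variation
of the frame. This proves the claim.

We shrink $S$ so that $\mu$ is defined and smooth everywhere, and we put
\[
Z:=\mu^{-1}\bigl((M\times\PP^1\times\PP^1)^m\bigr).
\]
It contains $z$ and is smooth over $M^m$. In particular it is normal. As $M$ has
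codimension $3$ in $\Aff^2\times\Aff^6$, the variety $Z$ has pure dimension
$d(b)$.

\smallskip\noindent
\emph{Step 3: a dense subset of $Z$ maps to $\A^b$.}
Consider a point of $Z$ at which, for every pattern, $B$ has the form
\eqref{DefM} with $y\,v_1\,t_3\neq0$. The intersections of $E_{J_1}$ with
$\langle w_1,\dots,w_i\rangle$ for $i=1,\dots,5$ then have the dimensions
$0,1,2,2,3$. This is the position $01101$. The flag of $W_{J_1}$ induces on
$E_{J_1}$ the flag
\[
N_1=\Ker B\cap\langle u_1,u_2\rangle\ \subset\ N_2=\Ker B,
\]
and it also induces a flag on $W_{J_1}/E_{J_1}$. By \eqref{Chain} we obtain
complete flags of $W_{J_2}$, $W_{J_3}$ and $W_{J_5}$. The equation in
\eqref{DefM} says that $E_{J_3}\subset N_2^{(q)}$. Moreover
$E_{J_3}\neq N_1^{(q)}$, because $t_3\neq0$. So $E_{J_3}$ has the position $010$.
The induced flag of $W_{J_3}/E_{J_3}$ gives a flag of $W_{J_4}$.

In our frames, the flags of $W_{J_4}$ and $W_{J_5}$ are two points of $\PP^1$
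which depend only on $(t_1,t_3,B)$. We assume in addition that $E_{J_4}$ and
$E_{J_5}$ differ from these points, so that both have the position $01$. All our
assumptions define a dense open subset of the irreducible variety
$(M\times\PP^1\times\PP^1)^m$. As $\mu$ is smooth, they hold on a dense open
subset of $Z$.

At such a point we refine $(D_j)_{j\in I}$ by the flags of
$W_{J_2},\dots,W_{J_5}$ and by their orthogonal complements. The result is a
complete self-dual flag $D_\bullet$. It satisfies $\dim(E\cap D_j)=e(j)$ for all
$j$. For $j\in I_0$ this is the definition of $S$, inside the windows $J_i$ we
have just checked it, and inside the windows $J_i^\vee$ it follows by duality.

The flag is final. For $j\in I_0$ we have $V^{-1}(D_j^{(p)})=D_{g+e(j)}$ by
\eqref{DefD}. In view of \eqref{Adjoint}, it remains to see that
$V^{-1}(D_j^{(p)})$ and $F(D_j^{(p)})$ belong to the flag when $j$ is an interior
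point of some $J_i$. This means that both isomorphisms \eqref{Transport} for
$J=J_i$ respect the flags. Four of these isomorphisms were used to define the
flags on $W_{J_2},\dots,W_{J_5}$. All the others are between spaces of dimension
at most one. So $D_\bullet$ is final of type $b$, and our point maps to $\A^b$.

\smallskip\noindent
\emph{Step 4: conclusion.}
By Step~3 the morphism $Z\to\A$ factors through the closure $\overline{\A^b}$.
By Step~1 it is unramified, so
\[
\widehat{\OO}_{\overline{\A^b},s}\longrightarrow\widehat{\OO}_{Z,z}
\]
is surjective. Both rings have dimension $d(b)$, and the second one is a normal
domain. Hence the kernel is a minimal prime ideal, and $\widehat{\OO}_{Z,z}$ is
one of the factors of the normalization of the first ring. Since normalization
commutes with completion, it is the complete local ring of $X$ at a point above
$s$. Finally, $Z$ is smooth over $M^m$, and $z$ maps into $\{B=0\}^m$.
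\end{proof}

\section{Most words contain many patterns}\label{COUNT}

Theorem~\ref{Main2} follows from Corollary~\ref{Defect} and the next
proposition. We make no attempt to optimize the constants.

\begin{proposition}\label{Many}
There are $c>0$ and $g_0$ such that for $g\geq g_0$ all but at most $2^{(1-c)g}$
words contain at least $cg$ independent patterns.
\end{proposition}

\begin{proof}
Let $g$ be large and choose $b$ uniformly at random. Consider the intervals
\begin{gather*}
R_1=(1.4g,\,1.6g],\qquad R_2=(1.65g,\,1.82g],\qquad R_3=(1.83g,\,1.95g],\\
R_4=(0.9g,\,g],\qquad R_5=(0.65g,\,0.85g],
\end{gather*}
with endpoints rounded down. These intervals and their duals are pairwise
disjoint. So the letters of $b$ on $R_1\cup\dots\cup R_5$ are independent and
uniformly distributed. Put $n:=\lfloor g/30\rfloor$, and fix $n$ disjoint
intervals of length $5$ in $R_1$. They are our candidates for $J_1$.

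The positions of $J_2,\dots,J_5$ depend on the function $e$, and hence on the
letters that we want to prescribe. To remove this dependence we fix a triple
$o=(o_1,o_2,o_3)\in\{0,\dots,g\}^3$. For $i\leq3$ and $J\subseteq R_i$ we compute
$J^{[0]}$ and $J^{[1]}$ from \eqref{Images} as if $e$ took the value $o_i$ at the
left endpoint of $R_i$. The result depends only on $o_i$ and on the letters in
$R_i$. Under each of the two operations, disjoint intervals have disjoint
images.

Now reveal the letters on $R_1,\dots,R_5$ in this order. Before the $i$-th step,
the interval $J_i$ of Definition~\ref{DefPattern} is known for each candidate
that is still being examined. If $J_i\not\subseteq R_i$, we accept the candidate
and stop examining it. Otherwise we reject it unless $J_i$ carries the
prescribed letters. Candidates that pass all five steps are accepted as well.

Given the earlier steps, the tests in the $i$-th step concern disjoint sets of
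new letters. So they are independent, and each is passed with probability
$2^{-|J_i|}$. The lengths $|J_i|$ add up to $15$. Hence the number of accepted
candidates stochastically dominates a binomial variable with parameters $n$ and
$2^{-15}$. By Chernoff's inequality it is smaller than $2^{-16}n$ with
probability at most $\exp(-2^{-18}n)$. Thus, outside an event of probability at
most
\begin{equation}\label{Prob1}
(g+1)^3\exp(-2^{-18}n),
\end{equation}
at least $2^{-16}n$ candidates are accepted for every triple $o$. This holds in
particular for the triple given by the true values of $e$.

The quantity $e(j)-j/2$ is invariant under $j\mapsto2g-j$. By Hoeffding's
inequality, its absolute value is at most $g/1000$ for all $j$ outside an event
of probability at most
\begin{equation}\label{Prob2}
2g\exp(-2g/10^6).
\end{equation}
In this case, for every $J_1\subseteq R_1$, the true intervals $J_2,\dots,J_5$
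lie within distance $g/200$ of
\[
[1.7g,\,1.8g],\qquad[1.85g,\,1.9g],\qquad[0.925g,\,0.95g],\qquad[0.7g,\,0.8g],
\]
respectively. So $J_i\subseteq R_i$ for all $i$. Every accepted candidate has
then passed all five tests and gives a pattern, and these patterns are
independent. As \eqref{Prob1} and \eqref{Prob2} decrease exponentially with $g$,
the proposition follows.
\end{proof}

\section{A normal closed stratum in the unitary case}\label{UNITARY}

Let $p$ be odd and inert in an imaginary quadratic field. Let $\mathscr{S}$ be
the fiber over $k$ of the associated PEL moduli space of signature $(3,2)$, with
hyperspecial level at $p$ and sufficiently small level away from $p$. It is
smooth of dimension $6$. We use the following facts.
\begin{enumerate}
\item[(U1)] The Ekedahl--Oort strata of $\mathscr S$ are the fibers of the
morphism to the stack of $F$-zips with additional structure \cite{VW}, and this
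morphism is smooth \cite{Zh}.
\item[(U2)] There is a unique stratum of dimension $0$. The closure of every
stratum is a union of strata, and it contains this one \cite{VW}.
\item[(U3)] The relative position of the Hodge filtration and the conjugate
filtration defines a smooth and surjective morphism from $\mathscr{S}$ to the
stack of pairs of filtrations of these types \cite[Theorem~4.1]{We}.
\end{enumerate}

The quadratic field splits $H$ into two summands $H_+$ and $H_-$ of rank $5$.
They are dual to each other, and $F$ interchanges them. We label them so that
$E_+$ has rank $3$. Then $F$ identifies $D_+$ with
$(H_-/E_-)^{(p)}=(E_+^\vee)^{(p)}$. So $D_+$ has rank $3$, and we have a perfect
pairing
\[
h\colon D_+\times E_+^{(p)}\longrightarrow\OO_{\mathscr S}.
\]
Let $Z\subseteq\mathscr{S}$ be the set of points at which $D_+\cap E_+$ contains
a plane $\Pi$ such that $h$ is degenerate on $\Pi\times\Pi^{(p)}$. It is a
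closed union of strata. Theorem~\ref{Main3} is contained in the following
statement.

\begin{proposition}
The variety $Z$ is the closure of a single stratum. It is normal of dimension
$3$, and it is not Cohen--Macaulay at the points of the stratum of dimension
$0$.
\end{proposition}

\begin{proof}
By (U3) there is a point $s$ with $D_+=E_+$. Let $R$ be the complete local ring
at such a point. Choose a complement of $D_+$ in $H_+$ over $R$. Then $E_+$ is
the graph of a map $B$ from $D_+$ to this complement. By (U3) the six entries of
$B$, in any bases, form a regular system of parameters of $R$. In particular the
locus $D_+=E_+$ is finite, so it is the stratum of dimension $0$.

The graph identifies $D_+$ with $E_+$. In every fiber this identification is the
identity on $D_+\cap E_+=\Ker B$. It turns $h$ into a perfect pairing on
$D_+\times D_+^{(p)}$. By the Lang--Steinberg theorem, the morphism
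$\GL_3\to\GL_3$, $\gamma\mapsto{}^t\gamma\,\gamma^{(p)}$, is \'etale and
surjective. As $R$ is strictly henselian, $D_+$ has a basis in which $h$ is
given by the identity matrix.

In this basis, $h$ is degenerate on the kernel of a non-zero linear form
$(v_1,v_2,v_3)$ if and only if
\[
\varphi(v):=v_1^{p+1}+v_2^{p+1}+v_3^{p+1}=0 .
\]
This kernel lies in $\Ker B$ if and only if both rows of $B$ are multiples of
$v$. Hence the completion of $Z$ at $s$ is the completion at the origin of the
variety $M(\varphi)$ of Corollary~\ref{Segre}. So $Z$ is normal of dimension $3$
at $s$, and it is not Cohen--Macaulay there.

By (U1) the non-normal locus of $Z$ is a closed union of strata. It does not
contain $s$, so it is empty by (U2). Finally consider the strata in $Z$ that do
not lie in the closure of another stratum in $Z$. Their closures cover $Z$. Each
of these closures is a union of irreducible components of $Z$, and no two of
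them have a component in common. They all contain $s$ by (U2). But only one
component of $Z$ passes through $s$. So there is only one such stratum.
\end{proof}

\section{Contracting curves of positive genus}\label{CONTRACT}

We prove the two statements used above. The argument for the first one is
standard.

\begin{lemma}\label{Contract}
Let $\pi\colon Y\to X$ be a proper birational morphism of normal varieties over
$k$ whose fibers have dimension at most one. Assume that the fibers are finite
outside a closed subset $T\subset X$ of codimension at least $3$. Let
$C\subseteq Y$ be a closed subscheme supported in the fiber over a point $x$,
with $H^1(C,\OO_C)\neq0$. Then $X$ is not Cohen--Macaulay at $x$.
\end{lemma}

\begin{proof}
Suppose that it is. Shrinking $X$, we may assume that it is affine, irreducible
and Cohen--Macaulay. Then $\OO_X$ has depth at least $3$ along $T$, so that
\[
H^1(X\setminus T,\OO_X)=H^2_T(X,\OO_X)=0 .
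\]
By Zariski's main theorem $\pi$ is an isomorphism over $X\setminus T$. The set
$\pi^{-1}(T)$ has codimension at least $2$ in the normal variety $Y$, so
$H^1_{\pi^{-1}(T)}(Y,\OO_Y)=0$. Hence $H^1(Y,\OO_Y)$ injects into
$H^1(X\setminus T,\OO_X)$ and vanishes.

On the other hand, $H^2$ of every coherent sheaf on $Y$ vanishes, because $X$ is
affine and the fibers of $\pi$ have dimension at most one. Applying this to the
ideal sheaf of $C$, we see that $H^1(Y,\OO_Y)\to H^1(C,\OO_C)$ is surjective.
This is a contradiction.
\end{proof}

The second statement is a relative version of the classical examples of Segre
products that are normal but not Cohen--Macaulay; see \cite{Ch} and \cite{GW}.
We allow the curves in the family to be non-reduced.

\begin{corollary}\label{Segre}
Let $T$ be a smooth irreducible affine variety. Let
$\varphi\in\OO(T)[v_1,v_2,v_3]$ be a form of degree $n\geq3$ which is non-zero
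at every point of $T$, and assume that its zero scheme
$\mathscr{C}\subset T\times\PP^2$ is smooth over $k$. Let $M(\varphi)$ be the set
of pairs $(t,B)$, where $B=\binom{x}{y}(v_1,v_2,v_3)$ with $\varphi(t,v)=0$. Then
$M(\varphi)$ is an irreducible normal closed subvariety of $T\times\Aff^6$ of
dimension $\dim T+3$. It is smooth where $B\neq0$, and it is not Cohen--Macaulay
at any point with $B=0$.
\end{corollary}

\begin{proof}
The variety $\mathscr{C}$ is smooth and connected. Let $Y$ be the vector bundle
of rank $2$ over $\mathscr{C}$ whose fiber at $(t,[v])$ consists of the matrices
with both rows in $k\cdot v$. The map $Y\to T\times\Aff^6$ is proper with image
$M(\varphi)$. Over $\{B\neq0\}$ it is an isomorphism onto its image, the inverse
being given by the row space. This shows that $M(\varphi)$ is closed,
irreducible, of the stated dimension, and smooth where $B\neq0$.

The ring $R:=\OO(T)[v_1,v_2,v_3]/(\varphi)$ is a hypersurface ring. It is
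regular outside $\{v=0\}$, which has codimension $2$. So $R$ is a normal domain.
Grade $R[x,y]$ by $\deg v_i=1$ and $\deg x=\deg y=-1$. Its part of degree zero
is normal. It is generated over $\OO(T)$ by the $xv_i$ and the $yv_i$, and hence
it is the coordinate ring of $M(\varphi)$.

The locus $\{B=0\}$ has codimension $3$ in $M(\varphi)$. The fiber of $Y$ over
$(t,0)$ is the plane curve $\mathscr{C}_t$ of degree $n$, for which
$h^1(\OO_{\mathscr{C}_t})=\binom{n-1}{2}>0$. Now apply Lemma~\ref{Contract}.
\end{proof}

\begin{thebibliography}{KLR}

\bibitem[BB]{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter
groups}, Graduate Texts in Math.~231, Springer, 2005.

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Progr. Math.~231, Birkh\"auser, 2005.

\bibitem[Ch]{Ch} W.-L.~Chow, \emph{On unmixedness theorem}, Amer. J. Math.~86
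(1964), 799--822.

\bibitem[EG]{EG} T.~Ekedahl, G.~van der Geer, \emph{Cycle classes of the E-O
stratification on the moduli of abelian varieties}, in: Algebra, arithmetic, and
geometry, Vol.~I, Progr. Math.~269, Birkh\"auser, 2009, 567--636.

\bibitem[GW]{GW} S.~Goto, K.~Watanabe, \emph{On graded rings, I}, J. Math. Soc.
Japan~30 (1978), 179--213.

\bibitem[Kob]{Kob} N.~Koblitz, \emph{$p$-adic variation of the zeta-function
over families of varieties defined over finite fields}, Compositio Math.~31
(1975), 119--218.

\bibitem[Kos]{Kos} J.-S.~Koskivirta, \emph{Normalization of closed Ekedahl--Oort
strata}, Canad. Math. Bull.~61 (2018), 572--587.

\bibitem[KLR]{KLR} J.-S.~Koskivirta, L.~La Porta, S.~Reppen, \emph{Singularities
in the Ekedahl--Oort stratification}, preprint, 2025.

\bibitem[NO]{NO} P.~Norman, F.~Oort, \emph{Moduli of abelian varieties}, Ann. of
Math.~112 (1980), 413--439.

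\bibitem[Oo]{Oo} F.~Oort, \emph{A stratification of a moduli space of abelian
varieties}, in: Moduli of abelian varieties (Texel Island, 1999), Progr.
Math.~195, Birkh\"auser, 2001, 345--416.

\bibitem[VW]{VW} E.~Viehmann, T.~Wedhorn, \emph{Ekedahl--Oort and Newton strata
for Shimura varieties of PEL type}, Math. Ann.~356 (2013), 1493--1550.

\bibitem[We]{We} T.~Wedhorn, \emph{Bruhat strata for Shimura varieties of PEL
type}, Math. Z.~277 (2014), 725--738.

\bibitem[Zh]{Zh} C.~Zhang, \emph{Ekedahl--Oort strata for good reductions of
Shimura varieties of Hodge type}, Canad. J. Math.~70 (2018), 451--480.

\end{thebibliography}

\end{document}
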